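\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Regularity of $\mathbb R^d\rtimes\mathbb R$-extensions]{A short proof of regularity for $\mathbb R^d\rtimes\mathbb R$-extensions of minimal rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\im}{im}

\begin{document}\allowdisplaybreaks\frenchspacing

\begin{abstract}
Hab\"ock and Kulagin proved that a recurrent cocycle over a minimal rotation on a locally connected compact group, with values in $\R^d\rtimes\R$, is regular if the action of $\R$ has no eigenvalue one.
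We give a short and self-contained proof which works inside a single orbit closure.
One further argument shows that the condition on the eigenvalues can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $Tx=x+\alpha$ be a minimal rotation on a compact metrisable group $X$, which is necessarily abelian, and let $f$ be a continuous map from $X$ to a connected Lie group $G$ with identity $e$.
The powers of the extension $T_f(x,g)=(Tx,f(x)g)$ have the form
\[
T_f^n(x,g)=\big(T^nx,f(n,x)\,g\big),\qquad n\in\Z,
\]
where the \emph{cocycle} $f(n,x)$ satisfies $f(n+m,x)=f(n,T^mx)\,f(m,x)$.
An orbit closure of $T_f$ is \emph{surjective} if its projection to $X$ is all of $X$, and $f$ is \emph{regular} if it has such an orbit closure.

The problem is to decide for which groups recurrence of $f$ implies regularity.
The case $G=\R^d$ goes back to G. Atkinson \cite{Atkinson}, and further abelian results are in \cite{LM,Mentzen,Kulagin}.
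For locally connected $X$, nilpotent groups were treated by G. Greschonig and U. Hab\"ock \cite{nilpotent}.
Hab\"ock and V. Kulagin then went beyond the nilpotent case with the following theorem \cite[Theorem 5.1]{HK}:

\emph{If $X$ is locally connected and $G=\R^d\rtimes\R$, where the action of $\R$ on $\R^d$ has no eigenvalue one, then every continuous recurrent cocycle is regular.}

The obstacle met in \cite{HK} is that the essential ranges of a non-abelian cocycle move by conjugation as the base point varies.
The proof there starts from the regularity of the real factor of $f$ and builds a continuous family of subgroups indexed by $X$, called a consistent selection.
It then needs a version of Atkinson's Lemma for such families, which rests on continuity arguments in the Fell topology and on the almost periodicity criterion \cite[Theorem 7.05]{GH}, and an analysis of normalisers in the Lie algebra.

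We work instead with one point $x$, the orbit closure $C$ of $(x,e)$, and the section $H$ of $C$ above $x$.
Two observations make this possible.
First, for a fixed normal subgroup Atkinson's Lemma has a direct proof: the times at which the orbit of $(x,e)$ almost returns are locally closed under differences, and this forces them to have bounded gaps.
Secondly, a fixed normal subgroup is all that is needed.
Indeed, the real factor of $f$ is either bounded, and then the problem is abelian, or transitive.
In the latter case the identity component of $H$ is either normal or transverse to $\R^d$, and the transverse case is settled by a rescaling argument adapted from \cite{HK}.

No earlier regularity result is used, not even for $G=\R$.
From outside we take only Baire's theorem, the closed subgroup theorem for Lie groups, and the Gottschalk--Hedlund theorem on bounded real cocycles.
Section \ref{s:basic} contains the choice of $x$, and Section \ref{s:Atkinson} the Atkinson Lemma.
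In Section \ref{s:semidirect} we prove the theorem above (Theorem \ref{t:main}).
Afterwards we extend it to all actions of $\R$ on $\R^d$ (Theorem \ref{t:all}), a result which appears to be new.
The questions on strong regularity raised in \cite{HK} are not addressed.

\section{Basic facts and generic points}\label{s:basic}

Every cocycle over a finite $X$ is regular, so we assume that $X$ is infinite; then $n\alpha\neq0$ for $n\neq0$.
By the closed subgroup theorem, a closed subgroup $H$ of $G$ is a Lie group in the relative topology.
Thus its identity component $H^0$ is open in $H$ and is generated by one-parameter subgroups.
If $G$ is a vector group, then $H^0$ is a linear subspace.

The cocycle $f$ is \emph{recurrent} if for every non-empty open $\mc U\subseteq X$ and every neighbourhood $U$ of $e$ there are $n\neq0$ and $y\in\mc U\cap T^{-n}\mc U$ with $f(n,y)\in U$.
Since $f(-n,T^ny)=f(n,y)^{-1}$, this is the same as asking that for every $x\in X$ there be $n_k\geq1$ and $y_k\in X$ with
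\begin{equation}\label{e:recurrence}
y_k\to x,\qquad n_k\alpha\to0,\qquad f(n_k,y_k)\to e.
\end{equation}
Here necessarily $n_k\to\infty$.
Recurrence passes to images of $f$ under continuous homomorphisms.

Once a point $x\in X$ is fixed, we write
\[
C=\overline{T_f^\Z(x,e)},\qquad H=\{g\in G:(x,g)\in C\}.
\]
The right translations $(y,a)g=(y,ag)$ of $X\times G$ commute with $T_f$.

\begin{defi}
The point $x$ is \emph{generic} for $f$ if, for all sequences $(y_k,a_k)$ and $(z_k,b_k)$ in $C$,
\begin{equation}\label{e:generic}
y_k\to x,\quad z_k\to x,\quad b_ka_k^{-1}\to g\qquad\Longrightarrow\qquad g\in H.
\end{equation}
\end{defi}

The next lemma is a variant of \cite[Proposition 1.7]{nilpotent}.
We prove it by the classical argument for continuity points of semi-continuous set-valued maps, cf. \cite{Fort}.

\begin{lem}\label{l:generic}
The generic points form a comeager subset of $X$.
\end{lem}

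\begin{proof}
For $\mc O$ in a countable base of $X\times G$, let $X_{\mc O}$ be the set of all $y$ such that the orbit of $(y,e)$ meets $\mc O$.
This set is open, so its boundary is nowhere dense.
We check \eqref{e:generic} for any $x$ outside all these boundaries.

Moving each term slightly, without changing the three limits, we may assume that $(y_k,a_k)$ and $(z_k,b_k)$ lie on the orbit of $(x,e)$.
Then $(z_k,b_ka_k^{-1})$ lies on the orbit of $(y_k,e)$.
If $\mc O$ contains $(x,g)$, it follows that $y_k\in X_{\mc O}$ for large $k$.
Hence $x$ belongs to the closure of $X_{\mc O}$, and therefore to $X_{\mc O}$.
As $\mc O$ was arbitrary, $(x,g)\in C$.
\end{proof}

\begin{lem}\label{l:H}
Let $x$ be generic.
\begin{enumerate}
\item[(i)] $H$ is a closed subgroup of $G$, and $CH=C$.
\item[(ii)] If $(y_k,a_k)\in C$, $y_k\to x$, $h_k\in H$ and $a_kh_ka_k^{-1}\to g$, then $g\in H$.
\item[(iii)] Let $W\subseteq H$ be a normal subgroup of $G$. If $y_k\to x$, $n_k\alpha\to0$, $w_k\in W$ and $f(n_k,y_k)w_k\to g$, then $g\in H$.
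\item[(iv)] Suppose there are a non-empty open $\mc U\subseteq X$ and a compact $K\subseteq G$ such that $f(n,x)\in KH$ whenever $n\geq0$ and $T^nx\in\mc U$. Then $C$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The set $H$ is closed and contains $e$, and constant sequences in \eqref{e:generic} give $HH^{-1}\subseteq H$.
For $h\in H$, the set $Ch$ is the orbit closure of $(x,h)\in C$, so $Ch\subseteq C$.

(ii) Apply \eqref{e:generic} with $(z_k,b_k)=(y_k,a_kh_k)$.

(iii) Moving $y_k$ slightly, we may assume that $y_k=T^{m_k}x$.
Apply \eqref{e:generic} with $a_k=f(m_k,x)$, $z_k=T^{n_k+m_k}x$ and $b_k=f(n_k,y_k)w_ka_k\in f(n_k+m_k,x)W$.

(iv) By (i), the projection of the compact set $C\cap(X\times K)$ contains a dense subset of $\mc U$, and hence $\mc U$ itself.
The projection of $C$ is $T$-invariant, so it equals $X$ by minimality.
\end{proof}

The Gottschalk--Hedlund theorem \cite[Theorem 14.11]{GH} says the following: if $\varphi$ is a continuous real cocycle over a minimal homeomorphism $T$ of a compact metric space, and $\sup_{n\geq0}|\varphi(n,x)|<\infty$ for some $x$, then $\varphi=c\circ T-c$ for a continuous real function $c$.
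We use it in this form.

\begin{lem}\label{l:reduction}
Let $f$ be recurrent, and let $\chi:G\to\R$ be a non-zero continuous homomorphism with $\sup_{n\geq0}|\chi(f(n,x))|<\infty$ for some $x$.
Then $\ker\chi$ is connected, and there is a continuous recurrent cocycle with values in $\ker\chi$ whose regularity implies that of $f$.
\end{lem}

\begin{proof}
Choose a one-parameter subgroup $\gamma$ with $\chi(\gamma(t))=t$.
The map $g\mapsto g\gamma(-\chi(g))$ takes $G$ onto $\ker\chi$, which is therefore connected.
Write $\chi\circ f=c\circ T-c$ and put $b=\gamma\circ c$.
The cocycle $\tilde f(n,y)=b(T^ny)^{-1}f(n,y)\,b(y)$ has values in $\ker\chi$ and satisfies \eqref{e:recurrence}.
The homeomorphism $(y,g)\mapsto(y,b(y)g)$ conjugates $T_{\tilde f}$ to $T_f$ and preserves the first coordinate.
\end{proof}

\section{The Atkinson Lemma}\label{s:Atkinson}

From now on $X$ is locally connected.
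The following proposition is a version of \cite[Corollary 3.5]{HK}.
The use of connectedness in its proof is Atkinson's idea \cite{Atkinson}.
The covering argument at the end is borrowed from the usual proof of Weil's lemma, by which a locally compact monothetic group is compact or discrete \cite[Theorem 9.1]{HR}.

\begin{prop}\label{p:Atkinson}
Let $f$ be recurrent and $x$ generic, and suppose that $W=H^0$ is normal in $G$.
Then there is a compact $K\subseteq G$ with $f(n,x)\in KW$ for all $n\geq0$.
In particular $C$ is surjective.
\end{prop}

\begin{proof}
Choose a compact neighbourhood $Q$ of $e$ with $Q\cap H\subseteq W$, and an open symmetric neighbourhood $U$ of $e$ with $U^2\subseteq Q$.
For a sufficiently small neighbourhood $\mc V$ of $0$ in $X$,
\begin{equation}\label{e:gap}
y\in x+\mc V,\quad n\alpha\in\mc V,\quad f(n,y)\in QW\qquad\Longrightarrow\qquad f(n,y)\in UW.
\end{equation}
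Otherwise there would be $y_k\to x$, $n_k\alpha\to0$ and $w_k\in W$ with $f(n_k,y_k)w_k$ in the compact set $Q\setminus UW$.
This set is disjoint from $H$, which contradicts Lemma \ref{l:H}(iii).
We take $\mc V$ open and connected, and put
\[
S=\{n\geq1: n\alpha\in\mc V,\ f(n,x)\in UW\}.
\]

If $n\alpha\in\mc V$, the set of $y\in x+\mc V$ with $f(n,y)\in QW$ is closed in $x+\mc V$, and by \eqref{e:gap} it is also open.
It is thus empty or all of $x+\mc V$.
So for $n\geq1$ with $n\alpha\in\mc V$,
\begin{equation}\label{e:S}
f(n,y)\in QW\ \text{ for some }y\in x+\mc V\qquad\Longrightarrow\qquad n\in S.
\end{equation}
By \eqref{e:recurrence} and \eqref{e:S}, the set $S$ is infinite.
Moreover
\begin{equation}\label{e:differences}
m,n\in S,\quad m<n,\quad (n-m)\alpha\in\mc V\qquad\Longrightarrow\qquad n-m\in S,
\end{equation}
because $T^mx\in x+\mc V$ and $f(n-m,T^mx)=f(n,x)f(m,x)^{-1}\in U^2W\subseteq QW$.

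The open sets $m\alpha+\mc V$ with $m\in S$ cover the compact set $\overline{S\alpha}$, so those with $m\leq M$ suffice for some integer $M$.
By \eqref{e:differences}, every $n\in S$ with $n>M$ is preceded by an element of $S$ at distance at most $M$.
As $S$ is infinite, every $n\geq0$ can be written as $j+m$ with $0\leq j<M$ and $m\in S\cup\{0\}$.
Then
\[
f(n,x)=f(j,T^mx)\,f(m,x)\in KW,\qquad\text{where } K=\bigcup_{0\leq j<M}f(j,X)\,Q .
\]
Surjectivity follows from Lemma \ref{l:H}(iv).
\end{proof}

The vector-valued case (cf. \cite{Atkinson,LM}) is an immediate consequence.

\begin{cor}\label{c:vector}
Let $f$ be recurrent with values in $\R^l$, and let $x$ be generic.
Then $C$ is surjective.
Moreover, either $C=X\times\R^l$, or $\sup_{n\geq0}|\lambda(f(n,x))|<\infty$ for some linear form $\lambda\neq0$.
\end{cor}

\begin{proof}
Proposition \ref{p:Atkinson} applies.
If $H^0=\R^l$, then $C=CH=X\times\R^l$.
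Otherwise take $\lambda\neq0$ vanishing on the subspace $H^0$.
\end{proof}

\section{Regularity for $\R^d\rtimes\R$}\label{s:semidirect}

A continuous linear action of $\R$ on $\R^d$ has the form $A_u=e^{uB}$ for a real matrix $B$.
Let $G=\R^d\rtimes\R$ carry the product
\[
(v,u)(v',u')=(v+A_uv',u+u'),
\]
and put $\pi(v,u)=u$.
We identify $N=\ker\pi$ with Euclidean $\R^d$, so that $gvg^{-1}=A_{\pi(g)}v$ for $g\in G$ and $v\in N$.

A closed connected subgroup $L$ of $G$ either is a linear subspace of $N$, or contains a one-parameter subgroup $\gamma$ with $\pi(\gamma(t))=t$.
In the second case $W=L\cap N$ is connected, being the image of $L$ under $g\mapsto g\gamma(-\pi(g))$, and it is normalised by $\gamma$.
Hence $W$ is a linear subspace invariant under all $A_t$ and under $B$, and
\begin{equation}\label{e:subgroups}
L=W\gamma(\R)\cong W\rtimes\R .
\end{equation}

\begin{theo}[Hab\"ock and Kulagin]\label{t:main}
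Let $T$ be a minimal rotation on a locally connected compact metrisable group $X$, and suppose that $B$ is invertible.
Then every continuous recurrent cocycle $f:X\to\R^d\rtimes\R$ is regular.
\end{theo}

\begin{rem}
A vector in $\ker B$ is fixed by every $A_u$.
So $B$ is invertible as soon as a single $A_u$ has no eigenvalue one, and the statement contains \cite[Theorem 5.1]{HK}; compare \cite[Remark 5.2]{HK}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Step 1.}
By Lemma \ref{l:generic} there is a point $x$ which is generic for both $f$ and $\pi\circ f$.
Put $u_n=\pi(f(n,x))$.
If $(u_n)_{n\geq0}$ is bounded, Lemma \ref{l:reduction} reduces the problem to a cocycle with values in $N$, and this is regular by Corollary \ref{c:vector}.
By the same corollary, applied to $\pi\circ f$, we may therefore assume that
\begin{equation}\label{e:dense}
\{(T^nx,u_n):n\in\Z\}\ \text{ is dense in }X\times\R .
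\end{equation}

\emph{Step 2.}
Suppose that $H^0\subseteq N$.
Given $t\in\R$, choose $n_k$ with $T^{n_k}x\to x$ and $u_{n_k}\to t$.
For $w\in H^0$ we have
\[
f(n_k,x)\,w\,f(n_k,x)^{-1}=A_{u_{n_k}}w\longrightarrow A_tw .
\]
By Lemma \ref{l:H}(ii) the subspace $A_tH^0$ lies in $H$, and hence in $H^0$.
Thus $H^0$ is normal in $G$, and $C$ is surjective by Proposition \ref{p:Atkinson}.

\emph{Step 3.}
Otherwise $H^0=W\gamma(\R)$ as in \eqref{e:subgroups}.
Write $f(n,x)=v_n\gamma(u_n)$ with $v_n\in N$.
Since $CH=C$, we have $(T^nx,v_n)\in C$.
We claim that $x$ has an open neighbourhood $\mc U$ such that
\begin{equation}\label{e:bounded}
\{Bv_n: T^nx\in\mc U\}\ \text{ is bounded modulo }W.
\end{equation}
The idea, taken from Step 2 of the proof of \cite[Theorem 5.1]{HK}, is that conjugates of $H^0$ would otherwise accumulate on a new line in $N$.

If the claim fails, there are $n_k$ with $T^{n_k}x\to x$ and $Bv_{n_k}=p_k+r_k$, where $p_k\in W$, $r_k\perp W$, $|r_k|\to\infty$, and $r_k/|r_k|$ converges to a unit vector $r\perp W$.
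Fix $\tau\in\R$ and put
\[
t_k=\tau/|r_k|,\qquad w_k=\int_0^{t_k}A_sp_k\,ds\in W,\qquad h_k=w_k\gamma(t_k)\in H.
\]
Using $A_tv-v=\int_0^tA_sBv\,ds$ and $t_k\to0$, we find
\[
v_{n_k}h_kv_{n_k}^{-1}
=\big(w_k+v_{n_k}-A_{t_k}v_{n_k}\big)\gamma(t_k)
=\Big(-\int_0^{t_k}A_sr_k\,ds\Big)\gamma(t_k)\longrightarrow-\tau r .
\]
By Lemma \ref{l:H}(ii) the line $\R r$ lies in $H$, and hence in $H^0\cap N=W$.
This contradiction proves \eqref{e:bounded}.

Finally, as $B$ is invertible, so is the map it induces on $N/W$.
Thus the $v_n$ with $T^nx\in\mc U$ are bounded modulo $W$, and $C$ is surjective by Lemma \ref{l:H}(iv).
\end{proof}

The invertibility of $B$ entered only in the last paragraph.
It can be avoided by using in Step 1 the whole abelianisation of $G$ in place of $\pi$.

\begin{theo}\label{t:all}
Theorem \ref{t:main} holds for every matrix $B$.
\end{theo}

\begin{proof}
We use induction on $d$, the case $d=0$ being Corollary \ref{c:vector}.
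Since the $A_u$ act trivially on $N/BN$, the map $\rho(v,u)=(v+BN,u)$ is a homomorphism of $G$ onto the vector group $N/BN\times\R$.
Choose $x$ generic for $f$ and $\rho\circ f$, and apply Corollary \ref{c:vector} to $\rho\circ f$.

Suppose first that $\lambda(\rho(f(n,x)))$, $n\geq0$, is bounded for some linear form $\lambda\neq0$.
Lemma \ref{l:reduction} then reduces the problem to the connected $d$-dimensional group $\ker(\lambda\circ\rho)$.
This group is $N$ or, by \eqref{e:subgroups}, of the form $\R^{d-1}\rtimes\R$.
So Corollary \ref{c:vector} or the induction hypothesis applies.

Otherwise the points $\big(T^nx,\rho(f(n,x))\big)$ are dense in $X\times\rho(G)$, and in particular \eqref{e:dense} holds.
By Steps 2 and 3 above we may assume that $H^0=W\gamma(\R)$ and that \eqref{e:bounded} holds.
The surjective homomorphism $v\gamma(u)\mapsto v+BN$ factors through $\rho$, so
\begin{equation}\label{e:dense2}
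\{(T^nx,v_n+BN):n\in\Z\}\ \text{ is dense in }X\times N/BN .
\end{equation}
Let $\bar B$ be the map induced by $B$ on $\bar N=N/W$, and let $\bar v_n=v_n+W$.
The set $\{\bar v_n:T^nx\in\mc U\}$ is bounded modulo $\ker\bar B$ by \eqref{e:bounded}, and dense modulo $\im\bar B$ by \eqref{e:dense2}.
The vector space $\bar N/(\ker\bar B+\im\bar B)$ thus has a bounded dense subset, so it is zero.
Counting dimensions gives $\bar N=\ker\bar B\oplus\im\bar B$.

Given $y\in\mc U$, use \eqref{e:dense2} to choose $n_k$ with $T^{n_k}x\to y$ and $v_{n_k}\to0$ modulo $BN$.
The sequence $\bar v_{n_k}$ is bounded modulo each of the two summands, and hence bounded.
As $(T^{n_k}x,v_{n_k})W\subseteq C$ and $C$ is closed, $C$ contains a point above $y$.
The projection of $C$ therefore contains $\mc U$, and by minimality it equals $X$.
\end{proof}

\end{document}
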